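\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\newcommand{\cL}{\mathcal L}
\newcommand{\bD}{\mathbb D}
\allowdisplaybreaks

\begin{document}

\title[The Balazard--Saias--Yor integral]{On the rate of convergence of the Balazard--Saias--Yor integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riemann Hypothesis holds exactly when the truncated Balazard--Saias--Yor integral tends to zero. Under that hypothesis, Bui, Lester, and Milinovich proved an upper bound and an Omega theorem for this integral. We sharpen both. The upper bound is shown to hold with the constant $0.50747\ldots$, half of Gieseking's constant, and this value is attained in the analogous problem over function fields. In the Omega theorem we gain a factor $\sqrt{\log\log\log T}$, obtain both signs, and remove the Riemann Hypothesis.
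\end{abstract}

\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for a nontrivial zero of the Riemann zeta-function. Balazard, Saias, and Yor \cite{BSY} discovered the identity
\begin{equation}\label{BSY}
\int_{-\infty}^{\infty}\frac{\log|\zeta(\frac12+it)|}{\frac14+t^2}\,dt=2\pi\sum_{\beta>1/2}\log\Big|\frac{\rho}{1-\rho}\Big|.
\end{equation}
Every term on the right is positive, so the Riemann Hypothesis (RH) holds if and only if
\[
I(T)=\int_{-T}^{T}\frac{\log|\zeta(\frac12+it)|}{\frac14+t^2}\,dt
\]
tends to zero. Borwein, Bradley, and Crandall \cite{BBC} asked how fast it does so, and conjectured the rate $T^{-2}$. This was refuted by Bui, Lester, and Milinovich \cite{BLM}, who proved on RH that
\begin{equation}\label{old}
I(T)=O\bigg(\frac1{T^2}\frac{\log T}{(\log_2T)^2}\bigg)
\qquad\text{and}\qquad
I(T)=\Omega\bigg(\frac1{T^2}\frac{\sqrt{\log T}}{(\log_2T)^{3/2}}\bigg).
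\end{equation}
Here $\log_j$ is the $j$-fold iterated logarithm. They also showed unconditionally that
\[
E(T)=I(T)-2\pi\sum_{\substack{|\gamma|\le T\\ \beta>1/2}}\log\Big|\frac{\rho}{1-\rho}\Big|
\]
is $O(T^{-2}\log T)$. On RH we have $E(T)=I(T)$.

We improve both estimates in \eqref{old}. Let
\[
\mathsf G=\sum_{n\ge1}\frac{\sin(\pi n/3)}{n^2}=1.01494\ldots
\]
be Gieseking's constant, and put
\[
V(T)=\frac{\sqrt{\log T\,\log_3T}}{(\log_2T)^{3/2}}.
\]

\begin{theorem}\label{th1}
Assume RH. As $T\to\infty$,
\[
|I(T)|\le\bigg(\frac{\mathsf G}{2}+O\Big(\frac{\log_3T}{\log_2T}\Big)\bigg)\frac1{T^2}\frac{\log T}{(\log_2T)^2}.
\]
\end{theorem}

\begin{theorem}\label{th2}
Unconditionally, $E(T)=\Omega_\pm\big(V(T)/T^2\big)$. More precisely, for each $0<\alpha<1$ there is a $c>0$ such that, for both signs and all large $T$,
\[
\sup_{T^\alpha\le t\le T}\pm\, t^2E(t)\ge c\,V(T).
\]
On RH, every fixed $c<\sqrt{2(1-\alpha)}$ is admissible.
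\end{theorem}

Both theorems come from results on the complex-valued function
\[
\eta(t)=\int_{1/2}^\infty\log\zeta(\sigma+it)\,d\sigma .
\]
Here $t$ is neither $0$ nor the ordinate of a zero, and the logarithm is continued horizontally from the right. The imaginary part of $\eta(t)$ is essentially $-\frac12t^2E(t)$. By a theorem of Littlewood \cite[Theorem 9.9]{Ti}, its real part is $\pi S_1(t)+O(1)$, where $S_1(t)=\frac1\pi\int_0^t\arg\zeta(\frac12+iu)\,du$. The closest earlier work concerns the real part.

Assuming RH, Carneiro, Chandee, and Milinovich \cite{CCM} proved that
\begin{equation}\label{S1}
-\Big(\frac\pi{24}+o(1)\Big)\frac{\log t}{(\log_2t)^2}\le S_1(t)\le\Big(\frac\pi{48}+o(1)\Big)\frac{\log t}{(\log_2t)^2}.
\end{equation}
Their proof, like those in \cite{CS,CChM}, uses the explicit formula and extremal functions of exponential type. We have found no published explicit constant for $\Im\eta(t)$. We use conformal mapping instead, and show in Theorem \ref{dilog} that $\eta(t)$, once rescaled, lies asymptotically in the image of the unit disc under the dilogarithm. This contains both Theorem \ref{th1} and \eqref{S1}.

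In the other direction, Bondarenko and Seip \cite{BS2} proved on RH that $S_1(t)=\Omega_+(V(t))$. Following work of Chirre and Mahatab \cite{CM}, Zhao \cite{Zh} obtained both signs, again on RH. One would expect those methods to give the order of magnitude in Theorem \ref{th2} conditionally, so the main point of that theorem is that it needs no hypothesis. Without RH, Tsang \cite{Ts1,Ts2} showed that $S_1(t)$ is $\Omega_+((\log t)^{1/2}(\log_2t)^{-3/2})$ and $\Omega_-((\log t)^{1/3}(\log_2t)^{-4/3})$, and the problem of reaching $V(t)$ is raised in \cite{BS2}. Theorem \ref{direction} below treats every direction in the complex plane. In particular, it gives $S_1(t)=\Omega_\pm(V(t))$ unconditionally.

We do not determine the true order of $I(T)$. Inoue \cite{In} has suggested that $\eta(t)\ll\sqrt{\log t}/\log_2t$, and Theorem \ref{th2} falls short of this size by a factor $\sqrt{\log_2T/\log_3T}$. Theorem \ref{th1} does not change the order of the upper bound in \eqref{old}. The last section shows that, for $L$-functions over function fields, neither that order nor the constant $\mathsf G/2$ can be improved.

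\section{Various lemmas}

We begin with the link between $E$ and $\eta$.

\begin{lemma}\label{link}
We have $\eta(t)\ll\log(|t|+2)$. If $T\ge3$ is not the ordinate of a zero, then
\[
T^2E(T)=-2\,\Im\eta(T)+O\Big(\frac{\log T}{T}\Big).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 9.6(B)]{Ti} and the bound $\log\zeta(s)\ll2^{-\sigma}$ for $\sigma\ge2$,
\begin{equation}\label{horiz}
\int_{1/2}^\infty\sigma^2\,|\log\zeta(\sigma+it)|\,d\sigma\ll\log(|t|+2).
\end{equation}
(For bounded $t$, the logarithmic singularity at $s=1$ is integrable.) This gives the first claim. With $s=\sigma+iT$, the contour shift in \cite[(4.1), (4.2)]{BLM} gives
\[
\int_T^\infty\frac{\log|\zeta(\frac12+it)|}{\frac14+t^2}\,dt
=2\pi\sum_{\substack{\gamma>T\\ \beta>1/2}}\log\Big|\frac\rho{1-\rho}\Big|
+\Im\int_{1/2}^\infty\frac{\log\zeta(s)}{s(1-s)}\,d\sigma .
\]
Subtracting twice this from \eqref{BSY}, we see that $E(T)$ is $-2$ times the last term. Since $|s(1-s)|\ge T^2$, we have $1/(s(1-s))=T^{-2}+O(\sigma^2T^{-3})$. Now apply \eqref{horiz}.
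\end{proof}

The next two lemmas are used for Theorem \ref{th1}. Let $\bD$ be the open unit disc and $\Li_m(w)=\sum_{n\ge1}w^n/n^m$, so that $w\Li_m'(w)=\Li_{m-1}(w)$. The function $\Li_0(w)=w/(1-w)$ maps $\bD$ conformally onto the half-plane $\Re z>-1/2$. By Alexander's theorem, a normalized function $\phi$ is univalent with convex image if and only if $w\phi'(w)$ is univalent with image starlike about $0$. Hence $\Li_1$ and $\Li_2$ are univalent with convex image, and $\Li_m(r\bD)$ is starlike about $0$ for $m=0,1,2$ and $0<r\le1$. Koebe's theorems give $\Li_m(\bD)\supset\frac14\bD$ and $|\Li_m(w)|\ge|w|/4$. These facts are in \cite[Chapter 2]{Du}.

The following is a half-plane variant of a subordination theorem of Suffridge \cite{Su}. The proof uses the boundary-point argument of Jack \cite{Ja}.

\begin{lemma}\label{jack}
Let $m\in\{1,2\}$ and $a,c>0$. Let $f$ be analytic for $\Re z>0$, and suppose that $f(z)$ and $f'(z)$ tend to $0$ as $|z|\to\infty$. Suppose also that
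\[
|f(z)|\le\tfrac18e^{-ac}\quad(\Re z\ge c)
\qquad\text{and}\qquad
-f'(z)/a\in\Li_{m-1}(\bD)\quad(\Re z>0).
\]
Then $f(z)\in\Li_m(\bD)$ for $\Re z>0$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<c$. The values of $-f'/a$ on $\Re z\ge\varepsilon$, together with $0$, form a compact subset of $\Li_{m-1}(\bD)$. They therefore lie in $\Li_{m-1}(r\bD)$ for some $1/2<r<1$. We show that the compact set
\[
\{z:\ \Re z\ge\varepsilon,\ f(z)\notin\Li_m(r\bD)\}
\]
is empty. If it is not, let $z_0=x_0+iy_0$ be a point of it with largest real part. Then $\varphi=\Li_m^{-1}\circ f$ is analytic on a neighbourhood of the half-plane $\Re z\ge x_0$. On that half-plane $|\varphi|\le r$, and $|\varphi(z_0)|=r$.

Koebe's theorems show that $x_0<c$ and that $|\varphi|\le\frac12e^{-ac}$ on $\Re z=c$. The maximum principle, applied to $\varphi(z)e^{a(z-x_0)}$, now gives
\[
|\varphi(x+iy)|\le re^{-a(x-x_0)}\qquad(x_0\le x\le c).
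\]
Thus $\partial_y\log|\varphi|=0$ and $\partial_x\log|\varphi|\le-a$ at $z_0$. In other words, $\varphi'(z_0)=-ka\,\varphi(z_0)$ for a real number $k\ge1$, and so
\[
k\Li_{m-1}(\varphi(z_0))=-f'(z_0)/a\in\Li_{m-1}(r\bD).
\]
The last set is starlike, so it contains $\Li_{m-1}(\varphi(z_0))$. As $|\varphi(z_0)|=r$, this contradicts the univalence of $\Li_{m-1}$.
\end{proof}

\begin{lemma}\label{herglotz}
Let $\cL$ be large, $\ell=\log\cL$, and $c=1/2+1/\ell$. Let $G$ be analytic for $\Re z>0$, with $\Re G>-1/2$ there, and suppose that
\begin{equation}\label{Ghyp}
G(z)\ll\frac{\ell+\log(2+|z|)}{\cL}\qquad(\Re z=c).
\end{equation}
Then there is a $w$ with $|w|\le1$ such that
\[
\int_0^1xG(x)\,dx=\frac1{4\ell^2}\bigg(\Li_2(w)+O\Big(\frac{\log\ell}{\ell}\Big)\bigg).
\]
\end{lemma}

\begin{proof}
We first modify $G$ so that it vanishes at infinity. Put
\[
h(z)=\frac{G(z)}{(1+G(z))(1+z/\cL)},\qquad
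F(z)=\frac{h(z)}{1-h(z)}=\frac{G(z)}{1+z(1+G(z))/\cL}.
\]
We have $|1+G|>\max(|G|,\frac12)$ and $|1+z/\cL|\ge\max(1,|z|/\cL)$. Hence $|h|<1$, $h\to0$ as $|z|\to\infty$, and $h\ll\ell/\cL$ on $\Re z=c$. By the maximum principle the last bound holds for $\Re z\ge c$. It follows that $\Re F>-1/2$, that $F\to0$ as $|z|\to\infty$, and that $F\ll\ell/\cL$ for $\Re z\ge c$. Cauchy's estimate gives $F'\ll\ell/\cL$ for $\Re z\ge1$.

The function $1+2G$ has positive real part and is $O(1)$ at $z=c$. Carath\'eodory's inequality for the half-plane therefore gives the first of the estimates
\begin{equation}\label{FG}
G(x)\ll1/x,\qquad F(x)=G(x)\big(1+O(1/\cL)\big)\qquad(0<x\le2),
\end{equation}
and the second follows from the first.

Define $a$ by $e^{-ac}=\ell^4/\cL$, so that $a=2\ell+O(\log\ell)$. With $\lambda=1-1/\ell$, let
\[
f(z)=\lambda a^2\int_0^1xF(z+x)\,dx.
\]
Integration by parts gives
\[
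\frac{f'(z)}{\lambda a^2}=F(z+1)-\int_0^1F(z+x)\,dx,\qquad
\frac{f''(z)}{\lambda a^2}=F(z)-F(z+1)+F'(z+1).
\]
So $f$, $f'$, and $f''$ vanish at infinity, and
\[
\Re f''(z)/a^2\ge-\lambda/2-O(\ell/\cL)>-1/2\qquad(\Re z>0).
\]
For $\Re z\ge c$, both $f$ and $f'/a$ are $O(\ell^3/\cL)$, and hence are at most $\frac18e^{-ac}$ in modulus. Apply Lemma \ref{jack} to $-f'/a$ with $m=1$, and then to $f$ with $m=2$. We find that $f$ takes its values in $\Li_2(\bD)$.

Now let $z\to0^+$. By \eqref{FG} and dominated convergence,
\[
\lambda a^2\int_0^1xF(x)\,dx\in\Li_2(\overline{\bD}).
\]
Replacing $F$ by $G$ changes the integral by $O(1/\cL)$, which proves the lemma.
\end{proof}

The remaining lemmas are used for Theorem \ref{th2}. In them $T$ is large, $\cL=\log T$, and $\ell=\log\cL$. We use Soundararajan's resonance method \cite{So}, with weights modelled on those of Bondarenko and Seip \cite{BS1}. As in de la Bret\`eche and Tenenbaum \cite{BT}, primes occur with exponents of both signs. Truncation by entropy also appears in \cite{DYZZ}, and the passage to a nonnegative eigenvector is borrowed from coding theory \cite{FT,NS}.

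Let $\mathcal P$ be the set of primes $p$ for which $k_p=\log(p/\cL)$ satisfies
\[
(\log\ell)^2<k_p\le\ell/\log\ell.
\]

\begin{lemma}\label{resonator}
Fix $0<\kappa<1$ and $0<c_0<\sqrt{2\kappa}$. Put $N=T^\kappa$ and $W=c_0\,\ell\, V(T)$. For large $T$ there is a function $v\ge0$ on the positive rationals, supported on at most $N$ points, such that $\sum_rv(r)^2=1$ and
\begin{equation}\label{eigen}
\sum_{p\in\mathcal P}\frac{v(rp)+v(r/p)}{2\sqrt p}\ge Wv(r)\qquad\text{for every }r.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\kappa'$ with $c_0^2/2<\kappa'<\kappa$, and set
\[
\lambda^2=\frac{\kappa'\cL\ell}{2\log\ell},\qquad a_p=\frac{\lambda}{k_p\sqrt p}.
\]
Uniformly in $p\in\mathcal P$ we have $\log(1/a_p^2)=k_p+O(\log\ell)\sim k_p$, and in particular $a_p\to0$. Mertens' theorem and partial summation give
\[
\sum_{p\in\mathcal P}\frac1{pk_p}\sim\frac{\log\ell}{\ell}.
\]

Let $e_p$, for $p\in\mathcal P$, be independent random variables taking the values $1,-1,0$ with probabilities $a_p^2,a_p^2,1-2a_p^2$. Let $m(r)$ be the probability that $\prod p^{e_p}=r$. Let $X_p$ be minus the logarithm of the probability of the value taken by $e_p$, and let $X=\sum X_p$. Then $0\le X_p\le\ell$, and
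\[
\mathbb EX\sim2\sum_{p\in\mathcal P}a_p^2k_p\sim\kappa'\cL,\qquad \operatorname{Var}X\le\ell\,\mathbb EX.
\]
By Chebyshev's inequality, $X\le\kappa\cL-\ell$ with probability $1-o(1)$.

The set $\mathcal M=\{r:m(r)\ge1/N\}$ has at most $N$ elements. Put $u=\sqrt m$ on $\mathcal M$ and $u=0$ elsewhere, so that $\sum u(r)^2\le1$. If the exponents other than $e_p$ satisfy $X-X_p\le\kappa\cL-\ell$, then all three choices of $e_p$ give points of $\mathcal M$. Therefore
\[
\sum_ru(r)u(rp)\ge2a_p\sqrt{1-2a_p^2}\;\mathbb P(X\le\kappa\cL-\ell)=(2-o(1))a_p,
\]
and so
\[
\sum_{p\in\mathcal P}\frac1{\sqrt p}\sum_ru(r)u(rp)
\ge(2-o(1))\frac{\lambda\log\ell}{\ell}
=\big(\sqrt{2\kappa'}-o(1)\big)\ell\,V(T)\ge W.
\]
The left-hand side is $u^{t}Au$, where $A$ is the symmetric matrix indexed by $\mathcal M$ whose $(r,r')$ entry is $1/(2\sqrt p)$ if $r/r'=p^{\pm1}$ with $p\in\mathcal P$, and is $0$ otherwise. So the largest eigenvalue of $A$ is at least $W$. By the Perron--Frobenius theorem it has a nonnegative unit eigenvector $v$, which we extend by zero. Then \eqref{eigen} holds on $\mathcal M$, and it is trivial off $\mathcal M$.
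\end{proof}

The resonator built from $v$ is very long, and we have no good upper bound for its off-diagonal terms. We get around this by attaching a second, short factor. Its effect is that the off-diagonal terms which matter already occur in the total mass.

Let $g$ be the completely multiplicative function with
\[
g(p)=\min(p,\cL)^{1/3}p^{-1/2},
\]
so that $g(n)\le n^{-1/6}$. Given $v$ as in Lemma \ref{resonator} and $Z\ge1$, put
\[
R(t)=\sum_rv(r)r^{-it},\qquad B(t)=\sum_{n\le Z}g(n)n^{-it}.
\]
Let $\Phi(x)=e^{-x^2/2}$ and $U=T/\cL$. For $x>0$ define
\begin{equation}\label{omega}
\omega(x)=\int_{\mathbb R}x^{-it}|R(t)|^2\Phi\Big(\frac tU\Big)dt
=\sqrt{2\pi}\,U\sum_{r,r'}v(r)v(r')\,\Phi\Big(U\log\frac{xr}{r'}\Big)\ge0 .
\end{equation}
We work with the even probability measure
\begin{equation}\label{nu}
d\nu(t)=\frac{|R(t)B(t)|^2}{\mathcal Z}\,\Phi\Big(\frac tU\Big)dt,\qquad
\mathcal Z=\sum_{m,n\le Z}g(m)g(n)\,\omega\Big(\frac mn\Big)\ge\omega(1)\ge U.
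\end{equation}

\begin{lemma}\label{mvt}
Fix $0<\tau\le1/20$, and take $Z=T^\tau$ and $\kappa=\tau/10$. Let
\[
D(t)=\sum_{n\le T^{3/5}}b_nn^{-1/2-it},
\]
where $|b_n|$ is at most the divisor function $d(n)$. Then
\[
\int|D(t)|^2\,d\nu(t)\le\exp\big(O(\cL^{2/3}\ell)\big).
\]
\end{lemma}

\begin{proof}
Let $\Delta=\exp(C\cL^{2/3}\ell)$, where $C$ is a large absolute constant. An integer $n\le T$ has $O(\cL)$ prime factors, so $\sum_{p\mid n}\min(p,\cL)^{-1/3}\ll\cL^{2/3}$. Also $\sum_{p\le T}g(p)^2\ll\cL^{2/3}\ell$. Hence, for $n\le T$,
\[
\sum_{j\mid n}\frac{d(j)}{\sqrt j\,g(j)}\le\prod_{p\mid n}\big(1-\min(p,\cL)^{-1/3}\big)^{-2}\le\Delta,
\qquad
\sum_{j\le T}g(j)^2\le\prod_{p\le T}\frac1{1-g(p)^2}\le\Delta.
\]
Write $D(t)B(t)=\sum_{n\le T^{13/20}}c_nn^{-it}$. The first of these bounds gives $|c_n|\le\Delta g(n)$. Since $\sqrt m\,g(m)\le Z^{1/3}$ for $m\le Z$, we also have $|c_n|\le Z^{1/3}n^{-1/2}T^{o(1)}$. Consequently
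\begin{equation}\label{Cab}
\Gamma(a,b):=\sum_j|c_{ja}c_{jb}|\le\min\Big(\Delta^3g(a)g(b),\ \frac{Z}{\sqrt{ab}}\Big).
\end{equation}
Because $\omega\ge0$,
\[
\mathcal Z\int|D|^2\,d\nu\le\sum_{\substack{(a,b)=1\\ ab\le T^{13/10}}}\Gamma(a,b)\,\omega(a/b).
\]
By \eqref{nu} and \eqref{Cab}, the terms with $ab\le Z$ contribute at most $\Delta^3\mathcal Z$.

Now consider the terms with $H<ab\le2H$, where $Z\le H\le T^{13/10}$. If $a/b$ and $a'/b'$ are two such fractions, then $ab'$ and $a'b$ are distinct integers, the smaller of which is at most $2H$. The numbers $\log(a/b)$ are therefore at least $1/(4H)$ apart. Since $(\sum v(r))^2\le N$, it follows from \eqref{omega} that
\[
\sum_{\substack{(a,b)=1\\ H<ab\le2H}}\omega(a/b)\ll UN\Big(1+\frac HU\Big).
\]
Use the first bound in \eqref{Cab} when $H\le U$, and the second when $H>U$. The terms in question then contribute
\[
\ll UN\big(\Delta^3Z^{-1/6}+ZT^{13/20}U^{-1}\big)\ll UT^{-\tau/20}.
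\]
The sum over the $O(\cL)$ dyadic values of $H$ is $o(\mathcal Z)$, and the lemma follows.
\end{proof}

The classical mollifier argument turns this into a zero-density estimate with respect to $\nu$. Fix $0<\alpha<1$, and let $\mathcal I=[2T^\alpha,T/2]$ and $\delta=\cL^{-3/10}$. Call $t\in\mathcal I$ \emph{bad} if some zero has $\beta>1/2+\delta$ and $|\gamma-t|\le\cL^2$, and \emph{good} otherwise.

\begin{lemma}\label{zeros}
With $Z$ and $\kappa$ as in Lemma \ref{mvt}, the set of bad points has $\nu$-measure $O(\exp(-\cL^{2/3}))$.
\end{lemma}

\begin{proof}
Let $Y=T^{1/10}$ and $M(s)=\sum_{n\le Y}\mu(n)n^{-s}$. For $s=\sigma+iu$ with $1/2\le\sigma\le2$ and $|u|\le3\cL^2$, put
\[
J(s)=\int_{\mathcal I}\big|\zeta(s+it)M(s+it)-1\big|^2\,d\nu(t).
\]
Trivially $J(s)\ll T^{O(1)}$ and $J(2+iu)\ll Y^{-2}$.

For $T^\alpha\le y\le T$, the approximate functional equation \cite[Theorem 4.13]{Ti} and Fourier inversion give
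\begin{align*}
\zeta(\tfrac12+iy)&\ll1+\bigg|\sum_{n\le\sqrt{y/2\pi}}n^{-1/2-iy}\bigg|\\
&\ll1+\int_{-1/2}^{1/2}\bigg|\sum_{n\le\sqrt T}\frac{e^{2\pi inx}}{n^{1/2+iy}}\bigg|\min\Big(\sqrt T,\frac1{|x|}\Big)dx.
\end{align*}
Take $y=t+u$. Lemma \ref{mvt} applies to $M(\frac12+iy)$, and also to its product with the last sum. By Minkowski's inequality, $J(\frac12+iu)\le\exp(O(\cL^{2/3}\ell))$.

Let $|u_0|\le2\cL^2$. The function
\[
J(s)\,\big|e^{(s-iu_0)^2}Y^{(s-1/2)/2}\big|^2
\]
is an integral of squared moduli of analytic functions, and so is subharmonic on the rectangle $1/2\le\sigma\le2$, $|u-u_0|\le\cL$. By the estimates above, it is at most $\exp(O(\cL^{2/3}\ell))$ on all four sides. Hence
\[
J(\sigma+iu_0)\le\exp\big(O(\cL^{2/3}\ell)\big)\,Y^{1/2-\sigma}\ll\exp(-\cL^{7/10}/30)
\qquad\big(\tfrac12+\tfrac\delta2\le\sigma\le2\big).
\]

At a zero $\rho$ we have $|\zeta(\rho)M(\rho)-1|=1$. If $t$ is bad, the sub-mean-value inequality on a disc of radius $\delta/2$ therefore gives
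\[
1\le\frac4{\pi\delta^2}\int_{1/2+\delta/2}^2\int_{-2\cL^2}^{2\cL^2}\big|(\zeta M)(\sigma+iu+it)-1\big|^2\,du\,d\sigma.
\]
Integrating this against $\nu$ over the bad points completes the proof.
\end{proof}

Finally we quote Selberg's convolution formula. We write $\widehat K(\xi)=\int_{\mathbb R}K(u)e^{-iu\xi}\,du$.

\begin{lemma}\label{selberg}
Let $K$ be entire, with $|K(x+iy)|\le A/(1+x^2)$ for $|y|\le2$. For $\sigma\ge1/2$, $\sigma\ne1$, and $t\ne0$,
\begin{multline*}
\int_{\mathbb R}\log\zeta(\sigma+it+iu)K(u)\,du
=\sum_{n\ge2}\frac{\Lambda(n)\widehat K(\log n)}{n^{\sigma+it}\log n}\\
+2\pi\sum_{\beta>\sigma}\int_0^{\beta-\sigma}K(\gamma-t-iy)\,dy+O\Big(\frac A{1+t^2}\Big).
\end{multline*}
The error term comes from the pole of $\zeta$. Its implied constant is absolute, and it is absent when $\sigma>1$.
\end{lemma}

\begin{proof}
For $\sigma<1$ see \cite[Lemma 5]{Ts1} or \cite[Lemma 2]{BS2}. For $\sigma>1$, integrate the Dirichlet series term by term.
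\end{proof}

\section{Proof of Theorem \ref{th1}}

We deduce Theorem \ref{th1} from the following description of the values of $\eta$.

\begin{theorem}\label{dilog}
Assume RH. For every large $t$ that is not the ordinate of a zero, there is a $w$ with $|w|\le1$ such that
\[
\eta(t)=-\frac{\log t}{4(\log_2t)^2}\bigg(\Li_2(w)+O\Big(\frac{\log_3t}{\log_2t}\Big)\bigg).
\]
\end{theorem}

\begin{proof}
Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Put $\cL=\log t$, $\ell=\log\cL$, and
\[
G(z)=\frac1{\cL}\,\frac{\xi'}{\xi}(s)-\frac12,\qquad s=\tfrac12+it+z.
\]
On RH, $\Re(\xi'/\xi)(s)=\sum_\rho\Re\,(s-\rho)^{-1}>0$ for $\Re s>1/2$. So $G$ is analytic for $\Re z>0$, with $\Re G>-1/2$. Stirling's formula gives
\begin{equation}\label{stirling}
\frac{\xi'}{\xi}(s)=\frac{\zeta'}{\zeta}(s)+\frac1{s-1}+\frac12\log|s|+O(1)\qquad(\Re s>\tfrac12).
\end{equation}
On the line $\Re s=1+1/\ell$ the first two terms on the right are $O(\ell)$, and
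\[
\frac{t}{1+|z|}\le|s|\le t(2+|z|).
\]
Thus \eqref{Ghyp} holds.

For $0<x\le1$, \eqref{stirling} shows that $(\zeta'/\zeta)(\frac12+x+it)=\cL G(x)+O(1)$. Integrating by parts, we get
\[
\eta(t)=-\int_0^\infty x\,\frac{\zeta'}{\zeta}(\tfrac12+x+it)\,dx=-\cL\int_0^1xG(x)\,dx+O(1).
\]
Lemma \ref{herglotz} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The harmonic function $\Im\Li_2(w)$ takes its extreme values over $|w|\le1$ on the unit circle. For $0<\theta<2\pi$,
\[
\frac{d}{d\theta}\,\Im\Li_2(e^{i\theta})=-\log\Big(2\sin\frac\theta2\Big),
\]
so the extremes occur at $\theta=\pi/3$ and $\theta=5\pi/3$. Hence $|\Im\Li_2(w)|\le\mathsf G$. Lemma \ref{link} and Theorem \ref{dilog} give the required bound when $T$ is not an ordinate. It extends to all large $T$ because $I$ is continuous.
\end{proof}

Since $-\pi^2/12\le\Re\Li_2(w)\le\pi^2/6$, the real part of Theorem \ref{dilog} recovers \eqref{S1}.

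\section{Proof of Theorem \ref{th2}}

Theorem \ref{th2} is a special case of the following result.

\begin{theorem}\label{direction}
For each $0<\alpha<1$ there is a $c>0$ such that, for all large $T$ and all real $\theta$,
\[
\sup_{T^\alpha\le t\le T}\Re\big(e^{-i\theta}\eta(t)\big)\ge\frac c2\,V(T).
\]
Any fixed $c<\frac1{10}\sqrt{1-\alpha}$ is admissible. On RH, so is any fixed $c<\sqrt{2(1-\alpha)}$.
\end{theorem}

\begin{proof}
In the unconditional case take $\tau=(1-\alpha)/20$, $Z=T^\tau$, and $\kappa=\tau/10$. On RH take $Z=1$ and fix $\kappa$ with $c^2/2<\kappa<1-\alpha$. In both cases fix $c_0$ with $c<c_0<\sqrt{2\kappa}$, take $v$ from Lemma \ref{resonator}, and define $\nu$ by \eqref{nu}.

The density of $\nu$ is at most $NZ^2\Phi(t/U)/U$. Therefore
\[
\nu\{t:|t|\notin\mathcal I\}\ll NZ^2\big(T^\alpha/U+e^{-\cL^2/8}\big)\ll1/\cL.
\]
On RH there are no bad points, and in the unconditional case Lemma \ref{zeros} applies. As $\nu$ is even,
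\begin{equation}\label{good}
\nu\{t:|t|\text{ is good}\}=1-O(1/\cL).
\end{equation}

Let
\[
F(u)=\frac{\ell}{4\pi}\Big(\frac{\sin(\ell u/4)}{\ell u/4}\Big)^2,
\qquad\text{so that}\qquad
\widehat F(\xi)=\max\Big(0,1-\frac{2|\xi|}{\ell}\Big),
\]
and put
\[
P(t)=\sum_{p\in\mathcal P}\frac{\cos(t\log p)}{\sqrt p},\qquad
Q(t)=\sum_{n\ge2}\frac{\Lambda(n)\widehat F(\log n-\ell)}{\sqrt n\,(\log n)^2}\cos(t\log n).
\]
By \eqref{eigen}, $(P(t)-W)R(t)$ is a finite combination of the functions $r^{-it}$ with nonnegative coefficients. The same is then true of $(P(t)-W)|R(t)B(t)|^2$. Since $\widehat\Phi\ge0$, we obtain $\int P\,d\nu\ge W$. For the same reason, $\int\cos(t\log n)\,d\nu\ge0$ for every $n$. We may therefore discard from $\int Q\,d\nu$ the terms with $n\notin\mathcal P$. Since $\log p\sim\ell$ uniformly on $\mathcal P$, this gives
\[
\int Q\,d\nu\ge(1-o(1))\frac W\ell=(c_0-o(1))V(T).
\]
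The function $Q$ is even and is $O(\cL^{3/4})$. By \eqref{good} there is a good point $t$ with
\begin{equation}\label{Qlarge}
Q(t)\ge(c_0-o(1))V(T).
\end{equation}
We fix this $t$.

To select the direction we use a kernel of the kind introduced by Montgomery \cite{Mo}, namely
\[
K(u)=\big(1+\cos(\ell u+\theta)\big)F(u).
\]
It is nonnegative on $\mathbb R$, has integral $1$, and satisfies
\[
\widehat K(\xi)=\widehat F(\xi)+\tfrac12e^{i\theta}\widehat F(\xi-\ell)\quad(\xi\ge0),
\qquad
K(x+iy)\ll\frac{\ell\,\cL^{3|y|/2}}{1+x^2}.
\]
Integrate the formula of Lemma \ref{selberg} over $\sigma>1/2$, which is justified by \eqref{horiz}. The term $\widehat F(\xi)$ involves only $n\le\cL^{1/2}$ and contributes $O(\cL^{1/4})$. The pole contributes $O(1)$, because $t\ge T^\alpha$. Hence
\[
\int_{\mathbb R}\Re\big(e^{-i\theta}\eta(t+u)\big)K(u)\,du
=\frac{Q(t)}2+O\bigg(\cL^{1/4}+\ell\sum_{\beta>1/2}\frac{(\beta-\frac12)^2\cL^{\frac32(\beta-\frac12)}}{1+(\gamma-t)^2}\bigg).
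\]
There are $O(\log(|y|+2))$ zeros with $|\gamma-y|\le1$. So the zeros with $\beta\le1/2+\delta$ contribute $O(\ell\delta^2\cL)=O(\ell\cL^{2/5})$ to the error term. Since $t$ is good, the other zeros have $|\gamma-t|>\cL^2$, and they contribute $O(\ell\cL^{3/4}/\cL)$. The whole error term is thus $o(V(T))$.

By the first part of Lemma \ref{link}, the range $|u|>\cL^2$ contributes $O(1)$ to the integral. Using \eqref{Qlarge}, we conclude that
\[
\int_{-\cL^2}^{\cL^2}\Re\big(e^{-i\theta}\eta(t+u)\big)K(u)\,du\ge\Big(\frac{c_0}2-o(1)\Big)V(T),
\]
uniformly in $\theta$. Here $t+u\in[T^\alpha,T]$, and $K$ is a probability density. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $\theta=\mp\pi/2$ in Theorem \ref{direction}, so that $\Re(e^{-i\theta}\eta)=\mp\Im\eta$, and apply Lemma \ref{link}. The $\Omega_\pm$ statement follows because $V$ is eventually increasing.
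\end{proof}

\section{Sharpness of the upper bound over function fields}

Fix an odd prime power $q$. Let $D\in\mathbb F_q[x]$ be monic and squarefree of degree $2g+1$, and let $\chi_D$ be the associated quadratic character. Weil's theorem for the curve $y^2=D(x)$ (see \cite{Ro}) gives
\[
L(s,\chi_D)=\prod_{j=1}^{2g}\big(1-\omega_jq^{1/2-s}\big),\qquad|\omega_j|=1.
\]
If $\psi_n$ is the quadratic character of $\mathbb F_{q^n}$, counting points on the curve gives
\begin{equation}\label{trace}
s_n:=\sum_j\omega_j^n=-q^{-n/2}\sum_{x\in\mathbb F_{q^n}}\psi_n(D(x)),
\qquad\text{and hence}\qquad|s_n|\le q^{n/2}.
\end{equation}
The role of $\log T$ is now played by $\cL=2g\log q$, and we again write $\ell=\log\cL$. The analogue of $\eta$ is
\begin{equation}\label{etaD}
\eta_D(t)=\int_{1/2}^\infty\log L(\sigma+it,\chi_D)\,d\sigma=-\frac1{\log q}\sum_{n\ge1}\frac{s_nq^{-int}}{n^2},
\end{equation}
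and the analogue of $T^2I(T)$ is $-2\,\Im\eta_D(T)$. Estimates of the type \eqref{S1} in this setting are studied in \cite{CDDIR}. The extremal curves used below are classical. Ulmer \cite{Ul} used supersingularity in a similar way to show that a rank bound is sharp.

\begin{theorem}\label{ff}
Let $g$ be large. For every $D$ and every real $t$ there is a $w$ with $|w|\le1$ such that
\[
\eta_D(t)=-\frac{\cL}{4\ell^2}\bigg(\Li_2(w)+O_q\Big(\frac{\log\ell}\ell\Big)\bigg).
\]
If $D=x^Q-x$ with $Q=q^k$, this holds with $w=(-1)^{(Q-1)/2}Q^{-2it}$. Consequently
\[
\limsup_{g\to\infty}\ \frac{\ell^2}{\cL}\,\max_{D,\,t}\ 2\,|\Im\eta_D(t)|=\frac{\mathsf G}2 .
\]
\end{theorem}

\begin{proof}
The function
\[
G(z)=\frac1{\cL}\,\frac{L'}{L}(\tfrac12+it+z,\chi_D)
=\frac1{2g}\sum_j\Li_0\big(\omega_jq^{-z-it}\big)
=\frac{\log q}{\cL}\sum_{n\ge1}s_nq^{-n(z+it)}
\]
has real part greater than $-1/2$ for $\Re z>0$. By \eqref{trace}, $|G|\le\ell/\cL$ on $\Re z=1/2+1/\ell$, and
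\[
\eta_D(t)=-\cL\int_0^1xG(x)\,dx+O_q(1).
\]
Lemma \ref{herglotz} gives the first claim.

Now let $D=x^Q-x$, so that $2g=Q-1$, and put $\epsilon=(-1)^{(Q-1)/2}$. The polynomial $D$ vanishes on $\mathbb F_Q$. For $x\in\mathbb F_{Q^2}\setminus\mathbb F_Q$, the element $y=D(x)$ is nonzero and satisfies $y^Q=-y$. Hence
\[
\psi_{2k}(y)=(y^{Q-1})^{(Q+1)/2}=-\epsilon.
\]
By \eqref{trace}, $s_{2k}=\epsilon(Q-1)$, which forces $\omega_j^{2k}=\epsilon$ for every $j$. It follows that $s_{2km}=\epsilon^m(Q-1)$ for all $m\ge1$.

If $2k\nmid n$, then $n\equiv\pm r\pmod{2k}$ for some $1\le r\le k$, and so $|s_n|=|s_r|\le\sqrt Q$. Inserting these facts into \eqref{etaD}, we obtain
\[
\eta_D(t)=-\frac{\cL}{4(\log Q)^2}\Li_2\big(\epsilon Q^{-2it}\big)+O\big(\sqrt Q\big).
\]
Since $\log Q=\ell+O_q(1)$, this is the second claim. The last claim follows on choosing $t$ so that $\epsilon Q^{-2it}=e^{i\pi/3}$.
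\end{proof}

In particular, the region in Lemma \ref{herglotz} cannot be replaced by a smaller closed convex set. Any argument that lowers the constant in Theorem \ref{th1} must use some property of $\zeta(s)$ whose analogue fails for these $L$-functions.

\end{document}
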